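\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Pr}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Alg}{\mathsf{Alg}}

\title{What lies above $\log^* n$ on a tree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of probes needed to solve a locally checkable labelling
problem (LCL) on bounded-degree trees. Brandt, Grunau and Rozho\v{n} (2021)
showed that a randomised local computation algorithm with $o(\sqrt{\log n})$
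probes can be replaced by a deterministic one with $O(\log^* n)$ probes. They
conjectured that $o(\log n)$ suffices. We prove their conjecture for trees,
allowing both shared randomness and far probes. The threshold $\log n$ is
tight. The main ingredient is a local lemma that is solvable in $O(\log^* n)$
rounds when events on subtrees of size $s$ have probability $2^{-Cs}$; earlier
criteria need $2^{-Cs^2}$ or less.

On rooted trees we also determine the deterministic gap, which Rosenbaum and
Suomela (2020) asked about: every LCL has deterministic volume complexity
either $O(\log^* n)$ or $\Theta(n)$. Such a gap was known only for algorithms
that tolerate exponentially large identifiers. Both proofs start from the fact
that an algorithm exploring a graph cannot tell how large the graph is.
\end{abstract}

\section{Introduction}

When a graph is too large to read, one may still want a small part of a
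solution, such as the colour of one node. A local computation algorithm
produces that part after a few probes to the input. It keeps no memory between
queries, yet its answers must fit together into one valid solution. Which probe
complexities can occur, if validity is checkable by looking at a bounded
neighbourhood of each node?

Three problems on trees of maximum degree $\Delta$ illustrate the possibilities.
Colouring with $\Delta+1$ colours takes $O(\log^* n)$ probes and needs no
randomness. Sinkless orientation, in which every node of sufficiently high
degree must have an outgoing edge, takes $\Theta(\log n)$ probes with
randomness. Colouring with two colours requires exploring $\Theta(n)$ nodes.
We show that no problem lies strictly between the first two. For deterministic
exploration of rooted trees, none lies strictly between the first and the third.

\subsection{Related Work}

LCLs were introduced by Naor and Stockmeyer~\cite{NS}, and local computation
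algorithms (LCAs) by Rubinfeld \emph{et al.}~\cite{RTVX} and Alon \emph{et
al.}~\cite{ARVX}. Rosenbaum and Suomela~\cite{RS} began the classification of
LCLs in the \emph{volume} model, where probes explore a connected region and
randomness is private. Grunau, Rozho\v{n} and Brandt~\cite{GRB} excluded
complexities between $\omega(1)$ and $o(\log^* n)$.

The closest earlier work is by Brandt, Grunau and Rozho\v{n}~\cite{BGR}. They
prove that no LCL has randomised LCA complexity between $\omega(\log^* n)$ and
$o(\sqrt{\log n})$, and conjecture that the gap extends to $o(\log n)$. They
reach $\Omega(\log n)$ for sinkless orientation on trees, by restricting the
identifiers and applying round elimination. As they explain, that restriction
prevents the argument from giving a speedup for all LCLs, even on trees.

Rosenbaum and Suomela ask whether any LCL has deterministic volume between
$\omega(\log^* n)$ and $o(n)$. There is none if the algorithm must accept
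identifiers from an exponential range~\cite{RS,BGR}, but the standard range is
polynomial. For that range, Brandt \emph{et al.}~\cite{BGR} prove a linear
bound for colouring trees with a fixed number of colours. Peng~\cite{Peng}
recently constructed LCLs on trees with randomised complexities
$\Theta(\log^k n)$ and $\widetilde\Theta(n^{p/q})$. His account of the volume
model lists both the randomised and the deterministic gap as unresolved.

The distributed local lemma is solvable in $O(\log^* n)$ rounds if $p<2^{-d}$,
where $p$ bounds the probabilities and $d$ is the dependency
degree~\cite{BMU,BGR20}. Bernshteyn~\cite{Ber} gives the criterion $pD^s<1$,
where each event has at most $s$ variables and each variable occurs in at most
$D$ events. With an event for every subtree of size $s$, both $d$ and $D$ are
exponential in $s$. These criteria then need $p\le 2^{-\Omega(s^2)}$.

Two of our steps resemble the method by which Kanade, Mallmann-Trenn and
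Verdugo~\cite{KMV} prove lower bounds for estimating the size of a graph. Their
oracle assigns labels as nodes are discovered, and its answers on graphs of
different sizes are coupled until a collision occurs. We use a similar collision
coupling in Lemma~\ref{lem:transfer} and similar labelling on demand in
Lemma~\ref{lem:couple}.

Several ingredients are borrowed. Speeding up an algorithm by giving it a
false value of $n$ is due to Chang, Kopelowitz and Pettie~\cite{CKP}, and the
reduction to the local lemma to Chang and Pettie~\cite{CP}. Answering far probes
from a known dummy graph comes from G\"o\"os \emph{et al.}~\cite{GHLMS}. Random
identifiers that may repeat, and the exponential bound on the number of trees,
are both used in~\cite{BGR}. Our local lemma refines the method of conditional
expectations~\cite{ES}. Merging states two at a time is \v{C}ern\'y's argument
for synchronising automata~\cite{Cer}.

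\subsection{Our contributions}

\noindent\textbf{Unrooted Trees.} We locate the end of the randomised gap.
\begin{itemize}
\item (Theorem~\ref{thm:rand}) Every LCL on trees either has deterministic
volume $O(\log^* n)$, or requires $\Omega(\log n)$ probes from every randomised
LCA. Sinkless orientation shows that $\log n$ cannot be increased.
\item (Corollary~\ref{cor:class}) Every LCL on trees that is solvable in
$o(\log n)$ randomised distributed rounds, but not in $O(\log^* n)$ deterministic
rounds, has randomised probe complexity $\Theta(\log n)$. The previous bounds
for this class were $\Omega(\sqrt{\log n})$ and $O(\log n)$.
\end{itemize}
The main new step is the local lemma of Theorem~\ref{thm:lll}. Its criterion
charges an event only a factor $\Delta+1$ for each node on which it depends.

\medskip
\noindent\textbf{Rooted Trees.} We locate the end of the deterministic gap.
\begin{itemize}
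\item (Theorem~\ref{thm:det}) Every LCL on rooted trees has deterministic
volume $O(\log^* n)$ or $\Theta(n)$. The lower bound holds even when the
identifiers are exactly $1,\dots,n$.
\end{itemize}
All of these results allow input labels and irregular degrees.

\subsection{Discussion}

The two questions were posed for all bounded-degree graphs. We settle the first
only for trees and the second only for rooted trees. The randomised proof uses
acyclicity twice: there are only exponentially many trees of a given size, and
the recursion in Lemma~\ref{lem:entropy} visits each node once. The deterministic
proof uses the root to ensure that a node inherits labels from just one
neighbour. It does not determine the deterministic volume of sinkless
orientation, which becomes trivial once a root is given.

\section{Model and Preliminaries}

\emph{Trees.} Trees are finite and have maximum degree at most a constant
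$\Delta\ge3$. The edges at a node are numbered by \emph{ports}, and each node
has an arbitrary input label from a fixed finite set. Labels on half-edges can
be encoded in the labels of nodes. In a \emph{rooted} tree, each node other than
the root also knows the port to its parent. We write $[n]=\{1,\dots,n\}$.

\medskip\noindent
\emph{Locally checkable labellings.} An LCL $\Pi$ asks for an output from a
fixed finite set at every node. It has a constant radius $r$. The constraint at
$v$ depends only on the subtree within distance $r$ of $v$, with its degrees,
ports, inputs and outputs (and parent ports, in the rooted case). We assume that
every tree of the kind considered has a solution.

\subsection{Query Model}

An algorithm is given $n$ and is started at a node, whose identifier, degree and
input it learns. A \emph{probe} $(i,j)$ returns the degree and input of the node
with identifier $i$. If that node has a port $j$, the probe also returns the
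identifier, degree and input of the neighbour there, and the port leading back.
In a rooted tree, the parent port is revealed together with the input. After at
most $T$ probes, the algorithm outputs a label for the starting node. Local
computation is free.
\begin{itemize}
\item In a \emph{randomised LCA}, the identifiers are a permutation of $[n]$,
any identifier may be probed, and all runs share one random seed. On every
input, the outputs must form a solution with probability at least $2/3$.
\item In a \emph{volume algorithm}, the identifiers are distinct elements of
$[n^c]$ for a constant $c\ge1$, and a run may probe only nodes that it has
seen. Random bits, if any, belong to the nodes and are revealed with them.
\end{itemize}
An LCA can simulate a volume algorithm, so lower bounds for LCAs apply to both.
We extend each algorithm arbitrarily to impossible sequences of answers, so that
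it always respects its probing rule and produces an output within $T$ probes.

The \emph{test at $v$} consists of the runs started at all nodes within distance
$r$ of $v$, in a fixed order determined by the ports. It \emph{fails} if their
outputs violate the constraint at $v$. When no far probes are made, the nodes
seen by the test form a connected set that contains $v$ and has size at most
\[
s:=(\Delta+1)^r(T+1).
\]

A \emph{distance-$k$ colouring} gives different colours to distinct nodes at
distance at most $k$. To prove that $\Pi$ has deterministic volume
$O(\log^* n)$, it suffices to compute each output from a ball of constant
radius, given a distance-$k$ colouring with constant $k$ and constantly many
colours (Proposition~\ref{prop:colour}).

In the proofs, $n$ is a fixed size at which a given algorithm works, and $N$ is
the size of the tree on which we want a solution. Thus $n$, $T$ and $s$ are
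constants as $N$ grows. Trees with $N\le s$ can be read entirely, so we assume
$N>s$.

\section{Unrooted Trees}

We first show that a fast LCA gives a procedure that rarely fails at any given
node, on a tree of any size. We then choose the random values of that procedure
deterministically, so that it fails nowhere.

\paragraph{Some Simple Observations}
Suppose that each bad event depends on the variables of a subtree with $s$
nodes, and that a variable occurs in $D=2^{\Theta(s)}$ events. By averaging, we
can fix a variable so that no conditional probability grows by more than a
factor $D$. An event may suffer this loss $s$ times, for a total of
$2^{\Theta(s^2)}$. Starting from probability $1/\mathrm{poly}(n)$, this handles
only $s=O(\sqrt{\log n})$. To reach $\log n$, an event must pay the factor $D$
only a constant number of times in all.

\subsection{Running an Algorithm on a Tree of the Wrong Size}

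Let $\Alg$ be a randomised LCA that solves $\Pi$ on $n$-node trees with $T$
probes. Let $G$ be a tree of any size whose nodes carry labels $X_u\in[n]$, not
necessarily distinct. For a seed $\omega$, the \emph{virtual run} at $u$
executes $\Alg$ with size parameter $n$, using labels as identifiers. It keeps a
list of seen nodes of $G$, initially just $u$, and answers a probe $(i,j)$ as
follows.
\begin{itemize}
\item If a seen node has label $i$, take the first such node and answer from
$G$. Add the neighbour reached, if any, to the list.
\item Otherwise, answer from the \emph{dummy path}. Its identifiers are the
elements of $[n]$ that are not labels of seen nodes, in increasing order. All its
nodes have one fixed input, and port $1$ of an internal node leads to the smaller
neighbour.
\end{itemize}
In this section, tests consist of virtual runs. A test therefore sees a
connected set of at most $s$ nodes of $G$.

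\begin{lemma}\label{lem:transfer}
There are $\gamma>0$ and $n_0$, depending only on $\Pi$ and $\Delta$, such that
the following holds if $n\ge n_0$ and $T\le\gamma\log n$. There is a seed
$\omega$ such that, for every tree $G$ with more than $s$ nodes and every node
$v$, the test at $v$ fails with probability at most $n^{-1/10}$ when the labels
are independent and uniform in $[n]$.
\end{lemma}

\begin{proof}
For a connected set $S\ni v$ with $|S|\le s$, let $B_{v,S}$ be the event that the
test at $v$ sees exactly $S$ and fails. The \emph{shape} of $(v,S)$ is the
subtree on $S$, with $v$ distinguished and with the degrees, ports and inputs
that its nodes have in $G$. Edges leaving $S$ are left dangling. There is at
least one, since $G$ has more than $s$ nodes.

We can decide $B_{v,S}$ by executing each run and stopping it if it is about to
leave $S$. For a fixed seed, the event thus depends only on the labels in $S$,
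and its probability $p_\tau(\omega)$ depends only on the shape $\tau$. A
depth-first traversal describes a shape with a constant number of bits per node.
Hence there are at most $a^s$ shapes, for a constant $a$.

We build a tree $W$ from $k=\lceil n^{1/10}\rceil$ disjoint copies of every
shape. End each dangling edge at a new node. Select one new node per copy, join
the selected nodes in a path, and extend this path by one more node $z$. New
nodes get arbitrary inputs and ports. If $\gamma$ is small and $n$ is large, then
\[
|W|\le k\,a^s(\Delta+1)s+1\le n^{1/5}.
\]
Give $W$ independent uniform labels and draw $\omega$ independently. Perform the
test at the distinguished node of each copy, stopping any run that is about to
leave its copy. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(i)] the labels of $W$ are distinct and differ from $1$ and $n$; and
\item[(ii)] whenever a run is answered from the dummy path, neither the probed
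nor the returned identifier is a label of $W$.
\end{enumerate}
The identifiers in (ii) are never labels of nodes already seen by that run. Given
the history of the run, the label of any other node is uniform. There are at most
$|W|$ runs, so for large $n$,
\[
\Pr{\text{not }\mathcal E}\le\frac{|W|^2+2|W|+2T|W|^2}{n}\le\frac16 .
\]

When (i) holds, we form a legal input for $\Alg$. Take the increasing path on
$[n]\setminus\{X_u:u\in W\setminus\{z\}\}$, with the inputs and ports of a dummy
path, and identify its node $X_z$ with $z$. The third port of $z$ leads into the
rest of $W$. The result is a tree with $n$ nodes and identifiers $[n]$, and it
does not depend on $\omega$.

On $\mathcal E$, every answer given to a virtual run is also the true answer in
this tree. This is clear for answers from a copy. For an answer from the dummy
path, the nodes involved belong to the true path by (ii), and have the same
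degrees and ports there. If a neighbour is returned, all identifiers strictly
between it and the probed one are labels of seen nodes. They are absent from the
true path as well.

So if $\mathcal E$ holds and the event of some copy occurs, then $\Alg$ fails on
a legal input. With probability at least $1-1/3-1/6=1/2$, the event of no copy
occurs. Fix a seed for which this has conditional probability at least $1/2$.
Given the seed, the copies are independent. Therefore
\[
\frac12\le\prod_\tau(1-p_\tau(\omega))^k
\le\exp\Big(-k\sum_\tau p_\tau(\omega)\Big),
\]
and $\sum_\tau p_\tau(\omega)\le n^{-1/10}$. For fixed $G$ and $v$, different
sets $S$ have different shapes, because a node is determined by the sequence of
ports leading to it from $v$. Hence $\sum_S\Pr{B_{v,S}}\le n^{-1/10}$.
\end{proof}

\subsection{An Entropy Inequality}

Consider a finite family of events on a tree. Each event $B$ has a connected
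\emph{support} $V(B)$ and a \emph{centre} $c(B)\in V(B)$. In this subsection only
the supports and centres matter.

For a nonnegative vector $x$, define
\[
\eta(x)=\sum_i x_i\ln\frac{\sum_jx_j}{x_i},
\]
where terms with $x_i=0$ are zero. This function is continuous, nonnegative,
concave and positively homogeneous. A vector $\lambda$ \emph{dominates} a
function $f$ if $\langle\lambda,x\rangle\ge f(x)$ for all $x\ge0$. We have
\begin{equation}\label{eq:gibbs}
\lambda\text{ dominates }\eta
\quad\Longleftrightarrow\quad \sum_i e^{-\lambda_i}\le1 .
\end{equation}
Sufficiency is Gibbs' inequality, and necessity follows by taking
$x_i=e^{-\lambda_i}$.

Let $\mu=(\mu_B)$ range over nonnegative weights on the events. For a subfamily
$\A$, put $\mu(\A)=\sum_{B\in\A}\mu_B$ and
$H_\A(\mu)=\eta((\mu_B)_{B\in\A})$. If $\A_1,\dots,\A_m$ partition $\A$, the
chain rule gives
\begin{equation}\label{eq:chain}
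H_\A=\sum_{i=1}^m H_{\A_i}+\eta\big(\mu(\A_1),\dots,\mu(\A_m)\big).
\end{equation}
We write $f\preceq g$ if $g-f$ is a \emph{concave} function of $\mu$. This
relation is transitive and is preserved by sums and by nonnegative scaling.

We use three kinds of subfamily.
\begin{itemize}
\item $\A_u$ consists of the events whose support contains $u$.
\item $\C_u$ consists of the events with centre $u$.
\item For adjacent $x$ and $y$, $\A_{x\to y}$ consists of the events whose
support contains both nodes and whose centre is closer to $x$.
\end{itemize}
Abbreviate $H_u=H_{\A_u}$ and $H_{x\to y}=H_{\A_{x\to y}}$. A support that
contains $u$ also contains the path from its centre to $u$. So $\A_u$ is
partitioned into $\C_u$ and the families $\A_{x\to u}$, one for each neighbour
$x$ of $u$. Let $K_u$ be the last term of \eqref{eq:chain} for this partition.
It has at most $\Delta+1$ arguments, so
\begin{equation}\label{eq:K}
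0\le K_u\le\mu(\A_u)\ln(\Delta+1).
\end{equation}
For an integer $R\ge1$, define
\[
F_u=H_{\C_u}+K_u+\frac1R H_u .
\]
The function $F_u$ is nonnegative and concave, and depends only on the weights
in $\A_u$. An event occurs in the first term at just one node, and the other two
terms cost little per node. Nevertheless, the functions $F_u$ near $v$ together
have all the concavity of $H_v$.

\begin{lemma}\label{lem:entropy}
For every node $v$,
$\displaystyle H_v\preceq\sum_{u:\,\dist(u,v)\le R}F_u$.
\end{lemma}

\begin{proof}
Put $J_u=H_{\C_u}+K_u$. By \eqref{eq:chain},
\begin{equation}\label{eq:node}
H_u=J_u+\sum_{x\sim u}H_{x\to u},
\end{equation}
where $x\sim u$ denotes adjacency. Let $y$ be a neighbour of $u$. The families
$\A_{u\to y}$ and $\A_{y\to u}$ are disjoint subsets of $\A_u$. Applying
\eqref{eq:chain} to these two families and the remainder gives
\begin{equation}\label{eq:edge}
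H_{u\to y}+H_{y\to u}\preceq H_u .
\end{equation}
Substitute \eqref{eq:node} and cancel $H_{y\to u}$ to get
\begin{equation}\label{eq:rec}
H_{u\to y}\preceq J_u+\sum_{x\sim u,\ x\ne y}H_{x\to u}.
\end{equation}

For $u\ne v$, let $u^-$ be the neighbour of $u$ in the direction of $v$. For
$j\ge1$, set $E_j=\sum_{\dist(u,v)=j}H_{u\to u^-}$. By \eqref{eq:node},
$H_v=J_v+E_1$. Since the graph is a tree, summing \eqref{eq:rec} with $y=u^-$
over the nodes at distance $j$ gives
\[
E_j\preceq\sum_{\dist(u,v)=j}J_u+E_{j+1}.
\]
Also, \eqref{eq:edge} gives $E_j\preceq\sum_{\dist(u,v)=j}H_u$. Every $J_u$ is
concave, so for each $j\in[R]$,
\[
H_v\preceq\sum_{\dist(u,v)<j}J_u+E_j
\preceq\sum_{\dist(u,v)\le R}J_u+\sum_{\dist(u,v)=j}H_u .
\]
Average over $j$ and add the concave function $H_v/R$ to the right-hand side.
\end{proof}

\subsection{A Local Lemma for Subtrees}

Now let every node $u$ hold an independent random variable $X_u$ with finite
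range, and let each event $B$ be determined by the variables in $V(B)$. Suppose
that every support has at most $s$ nodes and that $|\A_u|\le D$ for all $u$,
where $D\ge2$. Set $R=\lceil s\log_2D\rceil$.

\medskip\noindent
\emph{Algorithm overview.} We fix the variables one at a time. Let $p(B)$ be the
probability of $B$ given the values fixed so far, and call $B$ \emph{live} if
$p(B)>0$. Families, vectors and functions are always restricted to live events.
Discarding an event amounts to setting its weight $\mu_B$ to zero, so it
preserves domination.

Each node $u$ stores a real vector $\lambda_u$ that is zero outside $\A_u$. We
maintain two invariants:
\begin{enumerate}
\item[(I1)] $\lambda_u$ dominates $F_u$, for every node $u$;
\item[(I2)] $p(B)\le\frac12\exp\big(-\sum_u\lambda_u(B)\big)$, for every live
event $B$.
\end{enumerate}
To fix $X_v$, the node $v$ adds up the nearby vectors and extracts weights for
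the events in $\A_v$. It picks a value that is good on average for those weights,
and then redistributes the vectors. Let $\rho_B(x)$ be the factor by which $p(B)$
changes if we set $X_v=x$. It equals $1$ when $B\notin\A_v$.

\begin{algorithm}[H]
\caption{$\mathsf{FixVariable}(v)$}
\begin{algorithmic}[1]
\STATE Let $U=\{u:\dist(u,v)\le R\}$ and $\Lambda=\sum_{u\in U}\lambda_u$.
Index vectors by the live events whose support meets $U$.
\STATE Write $\Lambda=\alpha+\beta$, where $\alpha$ dominates $H_v$ and $\beta$
dominates $\sum_{u\in U}F_u-H_v$.
\STATE Choose $x$ with $\sum_{B\in\A_v}e^{-\alpha(B)}\rho_B(x)\le1$. Set $X_v=x$
and discard the events with $\rho_B(x)=0$.
\STATE Set $\alpha'(B)=\alpha(B)-\ln\rho_B(x)$ for each remaining event $B$.
\STATE Write $\alpha'+\beta=\sum_{u\in U}\lambda'_u$, where $\lambda'_u$
dominates $F_u$.
\STATE For each $u\in U$, set $\lambda_u$ to $\lambda'_u$ on $\A_u$ and to zero
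elsewhere.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:lll}
Suppose that for every node $v$ of the tree,
\begin{equation}\label{eq:crit}
\sum_{B:\,c(B)=v}\Pr{B}\,(\Delta+1)^{|V(B)|}\le\frac14 .
\end{equation}
Then each $\lambda_u$ can be initialised from the events in $\A_u$ so that
calling $\mathsf{FixVariable}$ once at every node, in any order, avoids all the
events. Given a distance-$2(R+s)$ colouring with $C$ colours, such an assignment
can be computed in $O(C(R+s))$ distributed rounds.
\end{theorem}

\begin{proof}
For a live event, let $w(B)=4\,\Pr{B}\,(\Delta+1)^{|V(B)|}$. For $B\in\A_u$,
start with
\[
\lambda_u(B)=\mathbf 1_{c(B)=u}\ln\frac1{w(B)}+\ln(\Delta+1)+\frac{\ln D}{R}.
\]
The first summand dominates $H_{\C_u}$ by \eqref{eq:crit} and \eqref{eq:gibbs}.
The second dominates $K_u$ by \eqref{eq:K}, and the third dominates $H_u/R$
because $|\A_u|\le D$. This gives (I1). For (I2), use $D^{s/R}\le2$:
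\[
\exp\Big(-\sum_u\lambda_u(B)\Big)
=4\,\Pr{B}\,D^{-|V(B)|/R}\ge2\,\Pr{B}.
\]

Assume the invariants before a call at $v$. By (I1), $\Lambda$ dominates
$\sum_{u\in U}F_u$. By Lemma~\ref{lem:entropy}, the two functions in line 2 are
concave. They are also continuous and positively homogeneous, so
Proposition~\ref{prop:split} supplies $\alpha$ and $\beta$.

By \eqref{eq:gibbs}, dominating $H_v$ means that $\alpha$ is nonnegative outside
$\A_v$ and $\sum_{B\in\A_v}e^{-\alpha(B)}\le1$. Each $\rho_B(x)$ has mean $1$
when $x$ is distributed as $X_v$. Hence the value in line 3 exists. Its choice
ensures $\sum_{B\in\A_v}e^{-\alpha'(B)}\le1$, so $\alpha'$ again dominates
$H_v$. Thus $\alpha'+\beta$ dominates $\sum_{u\in U}F_u$, and
Proposition~\ref{prop:split} supplies the vectors in line 5.

Since $F_u$ depends only on the weights in $\A_u$, line 6 preserves domination.
This proves (I1). For a surviving event, lines 2--5 multiply both sides of (I2)
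by $\rho_B(x)$. A vector that dominates the nonnegative function $F_u$ has
nonnegative entries. Setting some of them to zero in line 6 can only increase
the right-hand side of (I2).

Once all variables are fixed, a live event would have $p(B)=1$. But (I2) gives
$p(B)\le1/2$, since all $\lambda_u$ are nonnegative. So no event occurs.

Make all choices by a fixed rule applied to the local data. A call at $v$ reads
and writes only within distance $R+s$ of $v$. Calls at nodes of the same colour
can therefore run simultaneously, and each colour takes $O(R+s)$ rounds.
\end{proof}

Combining Lemma~\ref{lem:transfer} and Theorem~\ref{thm:lll} gives the gap.

\begin{theorem}\label{thm:rand}
For every LCL $\Pi$ on trees of maximum degree $\Delta$, there are $\gamma>0$
and $n_0$ with the following property. If, for even one $n\ge n_0$, a randomised
LCA solves $\Pi$ on $n$-node trees with at most $\gamma\log n$ probes, then $\Pi$
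has deterministic volume $O(\log^* N)$ on $N$-node trees.
\end{theorem}

\begin{proof}
Take $\gamma$ and $n_0$ from Lemma~\ref{lem:transfer}. Decrease $\gamma$ and
increase $n_0$ so that $(\Delta+1)^s\le n^{1/10}/4$. Fix $n$, the algorithm and
the seed given by the lemma.

On a tree with $N>s$ nodes, let the $X_u$ be uniform in $[n]$. Give the event
$B_{v,S}$ support $S$ and centre $v$. For every $v$,
\[
\sum_S\Pr{B_{v,S}}(\Delta+1)^{|S|}\le n^{-1/10}(\Delta+1)^s\le\frac14 .
\]
The parameters $s$, $D$ and $R$ do not depend on $N$. By
Theorem~\ref{thm:lll}, labels that avoid every $B_{v,S}$ can be computed in
constant radius from a distance-$2(R+s)$ colouring. Each node outputs the result
of its virtual run with these labels. No test fails, so the outputs form a
solution. Proposition~\ref{prop:colour} gives the bound on the volume.
\end{proof}

\begin{corollary}\label{cor:class}
Suppose that an LCL on trees has a randomised distributed algorithm with
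$o(\log n)$ rounds, but no deterministic one with $O(\log^* n)$ rounds. Then its
randomised LCA complexity and its randomised volume complexity are both
$\Theta(\log n)$.
\end{corollary}

\begin{proof}
A volume algorithm with $T$ probes can be simulated in $O(T)$ rounds. So the
lower bound follows from Theorem~\ref{thm:rand}. The upper bound is
Proposition~\ref{prop:upper}.
\end{proof}

\section{Rooted Trees}

Let $\Alg$ now be a deterministic volume algorithm that solves $\Pi$ with $T$
probes on $n$-node rooted trees with identifiers $[n]$. Assume that
\begin{equation}\label{eq:room}
n\ge8\Delta s ,
\end{equation}
and let $G$ be a rooted tree with $N>s$ nodes.

The usual speedup uses a distance colouring of $G$ as identifiers. That needs
$2^{\Theta(s)}$ colours, and we have only $\Theta(s)$. We instead let each test
use its own identifiers, and require agreement only between adjacent tests.

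A \emph{transcript at $v$} is an injection $\sigma:S\to[n]$ such that the test
at $v$, executed on $G$ with size parameter $n$ and identifiers $\sigma$, sees
exactly $S$. Let $\Omega_v$ be the set of transcripts at $v$. It is nonempty,
because we can number the nodes consecutively as the test discovers them. Its
size is at most some $q$ that depends only on $n$, $s$ and $\Delta$. Two
transcripts \emph{agree} if they coincide on the intersection of their domains.

\begin{lemma}\label{lem:valid}
Choose $\sigma_v\in\Omega_v$ for every node $v$, so that transcripts at adjacent
nodes agree. Let each node $u$ output the result of its own run under
$\sigma_u$. These outputs solve $\Pi$ on $G$.
\end{lemma}

\begin{proof}
First, the test at $v$ does not fail under $\sigma_v$. Its domain $S$ and the
neighbours of $S$ induce a rooted tree with at most $(\Delta+1)s\le n$ nodes.
At least one of them lies outside $S$, and it has degree one in this tree.
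Attach a path of descendants to it until there are $n$ nodes, and extend
$\sigma_v$ to a bijection onto $[n]$. This is a legal input on which the test
receives the same answers.

It remains to show that the run at $u$ is the same under $\sigma_u$ and
$\sigma_v$ whenever $\dist(u,v)\le r$. Let $x,y$ be consecutive nodes on the
path from $u$ to $v$. Both tests include the run at $u$. If its two executions
coincide up to some probe, that probe reaches the same node of $G$. This node
lies in both domains, so it has the same identifier in both. By induction the
executions under $\sigma_x$ and $\sigma_y$ coincide. Apply this along the path.
\end{proof}

\subsection{Coupling the Transcripts}

It is easy to choose agreeing transcripts from the root downwards. To make the
choice local, we arrange for it to forget its starting point. Descendants of a
node $u$ include $u$ itself. A \emph{continuation} of $\sigma\in\Omega_u$ assigns
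a transcript $\sigma_v\in\Omega_v$ to every descendant $v$ of $u$, so that
$\sigma_u=\sigma$ and the transcripts of a parent and its child agree. A
construction of continuations is \emph{local} if the values at $v$ are determined
by the starting transcripts and the part of $G$ within distance $s$ of the path
from $u$ to $v$.

\begin{lemma}\label{lem:couple}
Any $\sigma,\sigma'\in\Omega_u$ have locally constructed continuations with
$\sigma_v=\sigma'_v$ at every descendant $v$ with $\dist(u,v)\ge2s$.
\end{lemma}

\begin{proof}
Let $Q$ be the union of the two domains, so $|Q|\le2s$. Extend $\sigma$ and
$\sigma'$ to injections $\bar\sigma,\bar\sigma':Q\to[n]$. Call the identifiers
in their ranges \emph{reserved}; there are at most $4s$.

Going downwards, we maintain at each node $v$ an injection $\tau_v$ from at most
$2s$ nodes outside $Q$ to unreserved identifiers. Initially $\tau_u$ is empty.
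Let $v$ be a child of a node $w$ that has been processed. Execute the test at
$v$ twice, using $\bar\sigma$ on $Q$ in one execution and $\bar\sigma'$ in the
other. When a node outside $Q$ is first seen by either execution, give it one
identifier for both:
\begin{itemize}
\item its identifier under $\tau_w$, if it has one;
\item otherwise, the smallest identifier that is not reserved, is not in the
range of $\tau_w$, and has not been assigned during these two executions.
\end{itemize}
At most $4s+2s+2s\le n$ identifiers are involved, so one is always available.
Let $\sigma_v$ and $\sigma'_v$ be the resulting transcripts. Let $\tau_v$ record
the identifiers of just those nodes outside $Q$ that were seen in these two
executions.

Both transcripts are injective. Each agrees with its predecessor at $w$: on $Q$
the identifiers never change, and outside $Q$ they are copied from $\tau_w$.
The construction is local.

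All nodes of $Q$ are within distance $s-1$ of $u$, and the test at $v$ stays
within distance $s-1$ of $v$. If $\dist(u,v)\ge2s$, neither execution sees $Q$,
so the two are identical.
\end{proof}

\begin{lemma}\label{lem:sync}
Let $L=2sq$. For every node $u$ and its descendants $v$, there are locally
constructed maps $\Phi_{u,v}:\Omega_u\to\Omega_v$ such that
$(\Phi_{u,v}(\sigma))_v$ is a continuation of each $\sigma\in\Omega_u$, and
$\Phi_{u,v}$ is constant whenever $\dist(u,v)\ge L$.
\end{lemma}

\begin{proof}
Let $\Phi_{u,u}$ be the identity, and proceed in stages of $2s$ levels. Suppose
that a stage starts at $w$, and let $Y$ be the image of $\Phi_{u,w}$. If
$|Y|\ge2$, apply Lemma~\ref{lem:couple} to two elements of $Y$, chosen by a fixed
rule. Continue every remaining element by applying the lemma to two copies of
it. Composing with $\Phi_{u,w}$ defines the maps on the next $2s$ levels below
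$w$.

Along every downward path, each stage reduces the size of the image until it is
one. The initial size is at most $q$.
\end{proof}

\begin{theorem}\label{thm:det}
Every LCL on rooted trees of maximum degree $\Delta$ has deterministic volume
$O(\log^* n)$ or $\Theta(n)$. In the second case, $\Omega(n)$ probes are needed
even if the identifiers are a permutation of $[n]$.
\end{theorem}

\begin{proof}
Reading the whole tree takes $O(n)$ probes. If no correct algorithm satisfies
\eqref{eq:room} for any $n$, then always $T+1>n/(8\Delta(\Delta+1)^r)$, and the
complexity is $\Theta(n)$. Otherwise fix such an algorithm and such an $n$. We
solve $\Pi$ on any rooted tree with $N>s$ nodes.

Take a distance-$L$ colouring with a constant number $C$ of colours. Go through
the colours in increasing order, and \emph{mark} a node if none of its proper
ancestors within distance $L$ is already marked. The root is marked. Whether a
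node is marked depends only on the coloured ball of radius $CL$ around it.

For a node $v$ other than the root, let $m(v)$ be its nearest marked proper
ancestor. The marks have two properties.
\begin{enumerate}
\item[(a)] $\dist(v,m(v))\le L+1$. Indeed, the parent of $v$ is marked or has a
marked ancestor within distance $L$.
\item[(b)] If $v$ is marked and $\dist(v,m(v))\le L$, then $m(v)$ has a larger
colour than $v$. Otherwise $m(v)$ would have prevented the marking of $v$.
\end{enumerate}
Give the root its consecutively numbered transcript, and define downwards
\[
\sigma_v=\Phi_{m(v),v}(\sigma_{m(v)}).
\]
If $w$ is the parent of $v$, then either $m(v)=w$ or $m(v)=m(w)$. In both cases
$\sigma_w$ and $\sigma_v$ belong to the same continuation, so they agree. By
Lemma~\ref{lem:valid}, the transcripts give a solution.

To compute $\sigma_v$, follow the sequence $m(v),m(m(v)),\dots$ of marked
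ancestors. By (b), within $C$ steps it reaches the root or makes a step of length
greater than $L$. The transcript of the root is known. At a step of length
greater than $L$, the map $\Phi$ is constant, so the transcript at the lower end
is known without the one at the upper end. By (a), this happens within distance
$(C+1)(L+1)$ of $v$.

The maps $\Phi$ are constructed locally, so the output at $v$ is determined by a
coloured ball of constant radius. By Proposition~\ref{prop:colour}, the volume is
$O(\log^* N)$.
\end{proof}

\appendix
\section{Auxiliary Claims}

\begin{proposition}[\cite{EMR}; see also {\cite[Section 1.2]{RS}}]
\label{prop:colour}
For constants $\Delta$ and $k$, a distance-$k$ colouring with a constant number
of colours can be computed on $N$-node graphs of maximum degree $\Delta$ by a
deterministic volume algorithm with $O(\log^* N)$ probes.
\end{proposition}

\begin{proposition}\label{prop:split}
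Let $g_1,\dots,g_m$ be finite concave functions on $\mathbb R_{\ge0}^d$ that
vanish at $0$. If $\lambda$ dominates $\sum_i g_i$, then
$\lambda=\sum_i\lambda_i$ for some vectors $\lambda_i$ such that $\lambda_i$
dominates $g_i$.
\end{proposition}

\begin{proof}
Let $f_i$ equal $-g_i$ on the orthant and $+\infty$ elsewhere. These are proper
convex functions whose domains share an interior point. For such functions, the
subdifferential of the sum is the sum of the subdifferentials at every
point~\cite[Theorem 23.8]{Roc}. Apply this at $0$, noting that $\xi$ dominates
$g_i$ exactly when $-\xi\in\partial f_i(0)$.
\end{proof}

\begin{proposition}[{\cite[Theorem 1.1]{BGR}}, with the reduction of~\cite{CP}]
\label{prop:upper}
If an LCL on bounded-degree trees can be solved with high probability in
$o(\log n)$ rounds of the randomised LOCAL model, then it has a randomised volume
algorithm, and hence a randomised LCA, with $O(\log n)$ probes.
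\end{proposition}

\end{document}
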